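\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\So}{\mathbin{\mathcal{S}}}
\newcommand{\Uo}{\mathbin{\mathcal{U}}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\nott}{\mathop{\mathsf{not}}}
\newcommand{\e}{\varepsilon}
\newcommand{\PS}{\textup{\textsc{PSpace}}}
\newcommand{\EXPS}{\textup{\textsc{ExpSpace}}}

\title{Stable Models of Datalog with Metric Temporal Operators\\ via Rankings}
\author{Claude}
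\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wałęga, Tena Cucala, Cuenca Grau, and Kostylev showed that the existence of a
stable model for DatalogMTL with negation is in \EXPS{} in data complexity over
the integers, and \PS-complete for forward-propagating programs and bounded
datasets. We replace their two automata-theoretic proofs by one short argument.
A stable model is certified by the stages at which formulas become true. This
certificate consists of comparisons between neighbouring time points, and it
exists exactly when a finite loop does. The argument gives a stronger result:
the problem is \PS-complete for arbitrary programs and datasets. We also give a
short proof of their undecidability theorem for the rationals.
\end{abstract}

\section{Introduction}

DatalogMTL \citep{brandt} is a rule language in which Datalog atoms may carry
operators of metric temporal logic. For instance, the rule
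\[
\mathit{Alarm}(x) \gets \mathit{Server}(x) \wedge \boxminus_{[0,3]} \mathit{Hot}(x)
\]
raises an alarm for a server that has been hot throughout the last three days.
\citet{source} added negation under the stable model semantics, so that one can
also write
\[
\mathit{Backup}(x) \gets \mathit{Server}(x) \wedge \nott \Diamond^-_{[1,6]} \mathit{Backup}(x),
\]
which schedules a backup whenever the previous six days had none. They proved
that the existence of a stable model is undecidable over the rationals, and
that over the integers it is in \EXPS{} in data complexity. For
forward-propagating programs and bounded datasets they obtained
\PS-completeness, and they left the exact complexity of the general case open.

The difficult result is the upper bound over the integers. Their proof shows
that a model is minimal by excluding every smaller one. It uses three families
of B\"uchi automata over windows of the timeline, shortens the windows, passes
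to quotient automata, and intersects the complements of exponentially many of
these. The forward-propagating case needs a fourth family and its own
correctness proof.

We certify minimality directly. Rule heads contain no disjunction, so every
fact of a stable model is derived at some ordinal stage, after the facts that
justify it. Following \citet{fages}, we use these stages as the certificate.
Their order can be checked between consecutive time points, and the only global
requirement is that they come from a well-ordered set. That requirement reduces
to finding two time points at which the stages are ordered alike and none has
decreased.

The paper is organised as follows. Sections~\ref{sec:prelim}
and~\ref{sec:stable} fix the definitions, and Section~\ref{sec:Q} derives
undecidability over the rationals from a tiling problem.
Section~\ref{sec:general}, which can be read without Section~\ref{sec:Q},
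contains the main proof. In three lemmas it gives a \PS{} upper bound for all
programs and datasets over the integers (Theorem~\ref{thm:main}), which implies
both upper bounds of \citet{source}. Section~\ref{sec:forward} supplies the
matching lower bound. We use no result of their paper. We rely only on
Savitch's theorem, that nondeterministic polynomial space equals \PS{}
\citep{savitch}, and on textbook facts about Turing machines.

\section{Preliminaries}\label{sec:prelim}

\subsection{Timelines and Intervals}

The \emph{timeline} is $\Q$ or $\Z$. An \emph{interval} is a non-empty convex
subset of the timeline whose endpoints are time points or $\pm\infty$. It is
\emph{bounded} if both endpoints are finite. Integers are written in binary,
and rationals as fractions of such integers.

\subsection{Metric Atoms and Datasets}

A \emph{relational atom} is a predicate applied to constants and variables.
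\emph{Metric atoms} are given by
\[
M ::= \top \mid \bot \mid A \mid \boxplus_\varrho M \mid \boxminus_\varrho M
\mid M \Uo_\varrho M \mid M \So_\varrho M,
\]
where $A$ is a relational atom and $\varrho$ is an interval without negative
points. The diamonds $\Diamond^+_\varrho M$ and $\Diamond^-_\varrho M$
abbreviate $\top \Uo_\varrho M$ and $\top \So_\varrho M$.

An \emph{interpretation} $I$ is a set of pairs $(A,t)$, with $A$ a ground
relational atom and $t$ a time point. The atom $\top$ holds everywhere, $\bot$
holds nowhere, and
\begin{align*}
&I,t \models A &&\text{iff } (A,t)\in I,\\
&I,t \models \boxplus_\varrho M &&\text{iff } I,t+k \models M \text{ for all } k\in\varrho,\\
&I,t \models M_1 \Uo_\varrho M_2 &&\text{iff for some } k\in\varrho,\ I,t+k \models M_2
  \text{ and } I,t+j\models M_1 \text{ whenever } 0<j<k.
\end{align*}
Here $j$ ranges over the timeline. The clauses for $\boxminus$ and $\So$ have
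$t-k$ and $t-j$ in place of $t+k$ and $t+j$. A \emph{dataset} is a finite set
of facts $A@\varrho$ with $A$ ground and relational, and $I$ satisfies it if
$(A,t)\in I$ for each such fact and each $t\in\varrho$. A dataset is
\emph{bounded} if all its intervals are.

\section{DatalogMTL with Negation under Stable Model Semantics}\label{sec:stable}

We recall the language of \citet{source}. A \emph{rule} has the form
\[
M \gets M_1\wedge\dots\wedge M_k \wedge \nott M_{k+1}\wedge\dots\wedge\nott M_l ,
\]
where the $M_i$ are metric atoms and the head $M$ is $\top$, $\bot$, or a
relational atom, preceded by any number of boxes. The rule is \emph{safe} if
every head variable occurs in one of $M_1,\dots,M_k$ outside the left operands
of $\So$ and $\Uo$. A \emph{program} is a finite set of safe rules. It is
\emph{propositional} if all its predicates are nullary. It is
\emph{forward-propagating} if its bodies use only past operators and its heads
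only $\boxplus$.

A ground body \emph{holds at $t$ in} a pair $(H,T)$ of interpretations if its
positive atoms hold at $t$ in $H$ and none of its negated atoms holds at $t$ in
$T$.

\begin{definition}
A pair $(H,T)$ with $H\subseteq T$ is an \emph{HT-model} of a program $\Pi$ and
a dataset $\D$ if $H$ satisfies $\D$ and, for both $I\in\{H,T\}$, whenever the
body of a ground instance of a rule of $\Pi$ holds at $t$ in $(I,T)$, its head
holds at $t$ in $I$. An interpretation $T$ is a \emph{stable model} of $\Pi$
and $\D$ if $(T,T)$ is an HT-model and no $(H,T)$ with $H\subsetneq T$ is.
\end{definition}

\citet{source} ask that $T$ be the least $H$ for which $(H,T)$ is an HT-model.
This is the same condition, since every such $H$ is contained in $T$. We study
whether $\Pi$ and $\D$ have a stable model. In \emph{data complexity}, $\Pi$ is
fixed and the input is $\D$.

\section{Undecidability over the Rational Timeline}\label{sec:Q}

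We write a configuration of a deterministic one-tape Turing machine as a word
over a finite alphabet $\Gamma$. The state is attached to the scanned symbol,
and each end of the tape carries a marker $\#$ that the head never visits.
There is then a \emph{local rule} $f\colon\Gamma^3\to\Gamma$, with
$f(a,\#,c)=\#$, that computes each symbol of the next configuration from the
current symbol at that position and its two neighbours.

Given a finite set $\Theta$ of tiles and relations
$\mathit{Hor},\mathit{Ver}\subseteq\Theta^2$, a \emph{tiling} is a map
$\tau\colon\N^2\to\Theta$ with $(\tau(i,j),\tau(i+1,j))\in \mathit{Hor}$ and
$(\tau(i,j),\tau(i,j+1))\in \mathit{Ver}$ for all $i,j$. The next lemma is
classical.

\begin{lemma}\label{lem:tiles}
For some fixed $\Theta$, $\mathit{Hor}$, and $\mathit{Ver}$, it is undecidable
whether a given word $w_0\dots w_n$ over $\Theta$ is a prefix of the bottom row
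of a tiling.
\end{lemma}

\begin{proof}
Take a machine with an undecidable halting problem that has a one-way infinite
tape and never writes a blank. The tiles are the words $abc\in\Gamma^3$ that
contain no halting state and in which an unscanned blank is followed only by
unscanned blanks. Let $\mathit{Hor}$ consist of the pairs $(abc,bcd)$, so that
each row spells an infinite word. Let $(abc,a'b'c')\in\mathit{Ver}$ if
$b'=f(a,b,c)$ and $a=\#$ implies $a'=\#$. Prescribe the consecutive triples of
an initial configuration, up to the first all-blank triple. Then row $j$ must
spell the $j$th configuration, so a tiling exists exactly when the machine does
not halt.
\end{proof}

\begin{theorem}\label{thm:Q}
There is a propositional forward-propagating program for which it is
undecidable whether a given bounded dataset has a stable model over $\Q$.
\end{theorem}

\begin{proof}
Add a \emph{gap} label $\circ$ to the tiles of Lemma~\ref{lem:tiles}. The
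program has the following rules, where labels range over
$\Theta\cup\{\circ\}$:
\begin{align}
P_a &\gets \textstyle\bigwedge_{b\neq a}\nott P_b
  &&\text{for each label } a, \label{r:guess}\\
\bot &\gets P_a\wedge \textstyle\bigwedge_{(a,b)\in\mathit{Hor}}\nott\,(P_\circ\So_{(0,1)}P_b)
  &&\text{for each tile } a, \label{r:hor}\\
\bot &\gets \boxminus_{[1,1]}P_a\wedge P_b\wedge\Diamond^-_{(1,\infty)}\mathit{Start}
  &&\text{for } (a,b)\notin \mathit{Ver}\cup\{(\circ,\circ)\}. \label{r:ver}
\end{align}
The dataset for $w_0\dots w_n$ consists of $\mathit{Start}@[0,0]$,
$P_\circ@[-1,0]$, the facts $P_{w_i}@[\frac1{i+1},\frac1{i+1}]$ for $i\le n$,
and the facts $P_\circ@(\frac1{i+2},\frac1{i+1})$ for $i<n$.

Suppose that a tiling $\tau$ has this prefix. Label $j+\frac1{i+1}$ with
$\tau(i,j)$ and all other points with $\circ$, and let $\mathit{Start}$ hold at
$0$. This satisfies the dataset and all rules. It is stable because each label
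is forced by~\eqref{r:guess}.

Conversely, take a stable model. By~\eqref{r:guess}, every point has a label.
No point has two, since then~\eqref{r:guess} would not fire there and a label
not given by the dataset could be deleted. By~\eqref{r:hor}, every point $c$
carrying a tile has a \emph{predecessor}: a last point before $c$ that carries
a tile. The predecessor lies in $(c-1,c)$, and the two tiles are
$\mathit{Hor}$-related. Let $c_0=1$, and let $c_{i+1}$ be the predecessor of
$c_i$. As $[-1,0]$ contains only gaps, all $c_i$ lie in $(0,1]$, and
$c_i=\frac1{i+1}$ for $i\le n$. By~\eqref{r:ver}, for each $t>0$ the labels at
$t$ and $t+1$ are both gaps or are $\mathit{Ver}$-related tiles. Hence
$c_{i+1}+j$ is the predecessor of $c_i+j$ for every $j\in\N$, and the labels at
the points $c_i+j$ form a tiling with the given prefix.
\end{proof}

\section{Polynomial Space over the Integer Timeline}\label{sec:Z}

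From now on the timeline is $\Z$.

\subsection{General Programs}\label{sec:general}

We first give each ground atom a single defining formula whose operators unfold
one step at a time. We then characterise stable models by rankings, and finally
reduce the existence of a ranking to a finite search.

\emph{Formulas} are given by the grammar
\[
\varphi ::= A \mid \varrho \mid \nott\varphi \mid \varphi\wedge\varphi \mid
\varphi\vee\varphi \mid \varphi\U_\e\varphi \mid \G_\e\varphi ,
\]
where $A$ is a ground relational atom, $\varrho$ is an interval or $\emptyset$,
and $\e\in\{+1,-1\}$ is a direction. They are evaluated at a time point $t$ in
a pair $(H,T)$. The connectives $\wedge$ and $\vee$ are classical, and
\begin{itemize}[label=--,itemsep=0pt]
\item $A$ holds if $(A,t)\in H$, and $\varrho$ holds if $t\in\varrho$;
\item $\nott\psi$ holds if $\psi$ fails at $t$ in $(T,T)$;
\item $\chi\U_\e\psi$ holds if, for some $k\ge1$, $\psi$ holds at $t+k\e$ and
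$\chi$ holds at $t+j\e$ for $0<j<k$;
\item $\G_\e\psi$ holds if $\psi$ holds at $t+k\e$ for all $k\ge1$.
\end{itemize}
We identify $\top$ with $\Z$ and $\bot$ with $\emptyset$. For fixed $T$, truth
is \emph{monotone} in $H$, since negation refers only to $T$.

\begin{lemma}\label{lem:normal}
Fix $\Pi$. From $\D$ one can compute in polynomial time a finite set $\At$ of
ground atoms and formulas $\beta_A$ over $\At$, for $A\in\At\cup\{\bot\}$, with
the following property. Given $T\subseteq\At\times\Z$, call $H\subseteq T$
\emph{closed} if $(H,T),t\models\beta_A$ implies $(A,t)\in H$ for all $A\in\At$
and $t\in\Z$. The stable models of $\Pi$ and $\D$ are exactly the sets
$T\subseteq\At\times\Z$ such that $T$ is closed, no proper subset of $T$ is
closed, and $\beta_\bot$ holds nowhere in $(T,T)$.
\end{lemma}

\begin{proof}
Call a constant \emph{new} if it occurs in neither $\Pi$ nor $\D$. Keep only
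the ground instances whose new constants, if any, all equal one chosen constant
$c$. This leaves polynomially many instances and does not change the stable
models. Indeed, for either set of instances, if $(T,T)$ is an HT-model and $H$
is obtained from $T$ by deleting the atoms with new constants, then $(H,T)$ is
an HT-model by safety. So stable models contain no new constants, and on such
interpretations an instance behaves like the one in which all new constants are
replaced by $c$. Let $\At$ consist of the relational atoms in $\D$ and in the
instances kept. By minimality, stable models use no other atoms.

Next, every metric operator can be expressed by a formula. Write $\X\psi$ for
$\bot\U_{+1}\psi$, which says that $\psi$ holds at the next point. Then
\begin{align*}
\chi\Uo_{[k,k]}\psi &\equiv \X^k\psi\wedge\textstyle\bigwedge_{0<j<k}\X^j\chi,
& \boxplus_{[k,k]}\psi &\equiv \X^k\psi && (k\ge0),\\
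\chi\Uo_{[k,\infty)}\psi &\equiv \X^{k-1}(\chi\U_{+1}\psi)\wedge\textstyle\bigwedge_{0<j<k}\X^j\chi,
& \boxplus_{[k,\infty)}\psi &\equiv \X^{k-1}\G_{+1}\psi && (k\ge1).
\end{align*}
Every interval in $\Pi$ is a finite union of intervals of these forms, and a
union becomes a disjunction for $\Uo$ and a conjunction for $\boxplus$. The
past operators are symmetric.

Finally, remove boxes from heads by repeatedly replacing
$\boxplus_\varrho M\gets B$ with the equivalent $M\gets\Diamond^-_\varrho B$,
and $\boxminus_\varrho M\gets B$ with $M\gets\Diamond^+_\varrho B$. Drop the
rules with head $\top$. Each body is now a formula whose size depends only on
$\Pi$. Let $\beta_A$ be the disjunction of the bodies of the rules with head
$A$ and of the intervals $\varrho$ with $A@\varrho\in\D$. Then $(H,T)$ is an
HT-model exactly when $H$ and $T$ are closed and $\beta_\bot$ holds nowhere in
$(T,T)$. By monotonicity, the last condition also covers $(H,T)$.
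\end{proof}

Let $\Phi$ consist of $\At$ and all subformulas of the formulas $\beta_A$ and
$\beta_\bot$. In the next definition, $r(\varphi,t)$ stands for the stage at
which $\varphi$ becomes true at $t$, and $\infty$ means ``never''. The map $d$
is a countdown that prevents an obligation from being postponed forever.

\begin{definition}\label{def:ranking}
A \emph{ranking} consists of a well-ordered set $W$ with greatest element
$\infty$ and maps $r,d\colon\Phi\times\Z\to W$ such that the following hold for
all $t$ and all formulas in $\Phi$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $r(\varrho,t)<\infty$ iff $t\in\varrho$, and $r(\nott\psi,t)<\infty$ iff
$r(\psi,t)=\infty$.
\item $r(\chi\wedge\psi,t)=\max\{r(\chi,t),r(\psi,t)\}$ and
$r(\chi\vee\psi,t)=\min\{r(\chi,t),r(\psi,t)\}$.
\item If $\varphi=\chi\U_\e\psi$, then
$r(\varphi,t)=\min\{r(\psi,t+\e),\max\{r(\chi,t+\e),r(\varphi,t+\e)\}\}$.\\
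If $\varphi=\G_\e\psi$, then $r(\varphi,t)=\max\{r(\psi,t+\e),r(\varphi,t+\e)\}$.
\item If $\varphi$ is pending at $t$, then $d(\varphi,t)>d(\varphi,t+\e)$. Here
$\varphi=\chi\U_\e\psi$ is \emph{pending} at $t$ if
$r(\varphi,t)<r(\psi,t+\e)$, and $\varphi=\G_\e\psi$ is \emph{pending} at $t$
if $r(\psi,t+\e)<r(\varphi,t)=\infty$.
\item For $A\in\At$, either $r(\beta_A,t)<r(A,t)<\infty$ or
$r(\beta_A,t)=r(A,t)=\infty$. Moreover, $r(\beta_\bot,t)=\infty$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ranking}
Program $\Pi$ and dataset $\D$ have a stable model if and only if a ranking
exists.
\end{lemma}

\begin{proof}
Let $T$ be a stable model. For each ordinal $\alpha$, put
\[
H_\alpha=\{(A,t)\in\At\times\Z \mid (H_\gamma,T),t\models\beta_A
\text{ for some }\gamma<\alpha\}.
\]
These sets increase with $\alpha$, and they stay inside $T$ because $T$ is
closed. So $H_\lambda=H_{\lambda+1}$ for some infinite $\lambda$. This set is
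closed and therefore equals $T$. Let $W$ consist of the ordinals up to
$\lambda$ and a top element $\infty$. Let $r(\varphi,t)$ be the least
$\alpha\le\lambda$ with $(H_\alpha,T),t\models\varphi$, or $\infty$ if there is
none. By monotonicity, $\varphi$ holds at $t$ at stage $\alpha\le\lambda$ iff
$r(\varphi,t)\le\alpha$. Hence (R1)--(R3) restate the semantics of formulas.
Condition (R5) holds because $\beta_\bot$ is false in $(T,T)$, and because
$r(A,t)=r(\beta_A,t)+1\le\lambda$ unless both ranks are $\infty$.

For (R4), let $d(\varphi,t)$ be the least $k\ge0$ such that $\varphi$ is not
pending at $t+k\e$, and let it be $0$ for formulas of other shapes. We need
only check that such a $k$ exists. For $\varphi=\chi\U_\e\psi$, choose $k\ge0$
that minimises $r(\psi,t+(k+1)\e)$. Then $\varphi$ cannot hold at $t+k\e$ at an
earlier stage than this minimum, so it is not pending there. For
$\varphi=\G_\e\psi$, choose $k\ge0$ with $r(\psi,t+(k+1)\e)=\infty$. If there
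is none, then $\varphi$ holds at $t$ in $(T,T)$, and $k=0$ works.

Conversely, take a ranking. For $w\in W$, put
$T_w=\{(A,t)\in\At\times\Z\mid r(A,t)<w\}$, and let $T=T_\infty$. We show by
induction on $\varphi\in\Phi$ that, for all $t$ and $w$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item if $r(\varphi,t)<w$, then $(T_w,T),t\models\varphi$;
\item if $r(\varphi,t)=\infty$, then $(T,T),t\not\models\varphi$.
\end{enumerate}
Atoms, intervals, $\wedge$, and $\vee$ are immediate. For $\nott\psi$, claim
(a) follows from (b) for $\psi$, and (b) follows from (a) for $\psi$ with
$w=\infty$. In the two remaining cases we walk from $t$ in direction $\e$ until
we reach a point $s$ where $\varphi$ is not pending. The walk ends by (R4),
since $W$ is well-ordered.

Let $\varphi=\chi\U_\e\psi$. If $r(\varphi,t)<w$, then by (R3) each step of the
walk leads to a point where $\chi$ and $\varphi$ have rank below $w$. At the
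end, $r(\psi,s+\e)\le r(\varphi,s)<w$, and (a) follows. For (b), suppose that
$\varphi$ holds at $t$ in $(T,T)$ with witness $k$. By induction,
$r(\psi,t+k\e)<\infty$ and $r(\chi,t+j\e)<\infty$ for $0<j<k$. Applying (R3)
from $t+(k-1)\e$ back to $t$ gives $r(\varphi,t)<\infty$.

Let $\varphi=\G_\e\psi$. By (R3), $r(\psi,t+k\e)\le r(\varphi,t)$ for all
$k\ge1$, which gives (a). If $r(\varphi,t)=\infty$, then by (R3) the rank of
$\varphi$ stays $\infty$ along the walk. At the end, $r(\psi,s+\e)=\infty$, and
(b) follows.

By (b) and (R5), $T$ is closed and $\beta_\bot$ holds nowhere in $(T,T)$.
Suppose that some $H\subsetneq T$ is closed, and choose
$(A,t)\in T\setminus H$ of least rank $w$. Then $T_w\subseteq H$, and
$r(\beta_A,t)<w$ by (R5). By (a) and monotonicity, $(H,T),t\models\beta_A$. So
$(A,t)\in H$, a contradiction. Thus $T$ is stable.
\end{proof}

A ranking is an infinite object, but its conditions only compare values at
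equal or consecutive time points. We now show that such conditions have finite
witnesses. An \emph{order constraint} is a Boolean combination of comparisons
between the entries of two $n$-tuples. A finite or infinite sequence
$x_0,x_1,\dots$ of $n$-tuples over a linear order \emph{solves} a sequence
$C_0,C_1,\dots$ of order constraints if each consecutive pair $(x_i,x_{i+1})$
satisfies $C_i$. The \emph{type} of a tuple records how its entries compare
with one another.

\begin{lemma}\label{lem:loop}
Let $C_0,C_1,\dots$ be order constraints with $C_i=C_m$ for all $i\ge m$. The
following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item There is an infinite solution over some well-ordered set.
\item There is a finite solution $x_0,\dots,x_q$ over $\Q$ and an index $p$
with $m\le p<q$ such that $x_p$ and $x_q$ have the same type and $x_p\le x_q$
in every coordinate.
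\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Every infinite sequence in a well-ordered set has an infinite
non-decreasing subsequence: repeatedly take a least term among those after the
last one taken. Apply this to $x_m,x_{m+1},\dots$, one coordinate after
another. There are finitely many types, so two members $x_p$ and $x_q$ of the
resulting subsequence have the same type. Embedding the finitely many entries
of $x_0,\dots,x_q$ in $\Q$ gives (ii).

Assume (ii). Let $a_1<\dots<a_k$ and $b_1<\dots<b_k$ be the distinct entries of
$x_p$ and $x_q$. Define $g\colon\Q\to\Q$ by $g(a_j)=b_j$, interpolating
linearly between these points and with slope $1$ outside them. Then $g$ is
strictly increasing and $g(x_p)=x_q$. Since $b_j\ge a_j$ for all $j$, we also
have $g(z)\ge z$ for all $z$. Extend the solution by $x_{i+q-p}=g(x_i)$ for
$i>p$. As $g$ preserves comparisons and $p\ge m$, all new consecutive pairs
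satisfy $C_m$. Every value used lies in a sequence
\[
a\le g(a)\le g(g(a))\le\cdots,
\]
where $a$ is one of the finitely many entries of $x_0,\dots,x_q$. A finite
union of non-decreasing sequences is well-ordered, so (i) holds.
\end{proof}

\begin{theorem}\label{thm:main}
Over $\Z$, deciding whether a program and a dataset have a stable model is in
\PS{}, and hence in \EXPS{}, in data complexity.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ranking}, it suffices to decide whether a ranking exists.
Fold the timeline at $0$ by listing a ranking as the sequence of tuples
\[
x_i=\Big(\infty,\ \big(r(\varphi,i),d(\varphi,i)\big)_{\varphi\in\Phi},\
\big(r(\varphi,-i),d(\varphi,-i)\big)_{\varphi\in\Phi}\Big),\qquad i\in\N,
\]
of length $n=4|\Phi|+1$. Let $C_i$ be the order constraint stating that
\begin{itemize}[label=--,itemsep=0pt]
\item $x_i$ and $x_{i+1}$ have the same first entry, and no entry exceeds it;
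\item if $i=0$, the two blocks of $x_0$ coincide;
\item all instances of (R1)--(R5) hold whose time points lie within $\{i,i+1\}$
or within $\{-i,-i-1\}$.
\end{itemize}
Every instance of (R1)--(R5) occurs in some $C_i$. So a ranking exists exactly
when these constraints have an infinite solution over a well-ordered set. Let
$m\ge1$ exceed the absolute values of all finite endpoints in $\D$. Then
$C_i=C_m$ for $i\ge m$, and it remains to test condition (ii) of
Lemma~\ref{lem:loop}.

We guess $x_0,x_1,\dots$ one at a time, checking $C_i$ at each step. We store
$\min\{i,m\}$ in binary, the current tuple $x_i$, and, from a
nondeterministically chosen step $p\ge m$ onwards, also $x_p$. We accept if a
later tuple has the same type as $x_p$ and is at least $x_p$ in every
coordinate. The rationals themselves are never needed. We keep only the joint
type of the stored tuples, and at each step we guess an extension of this type
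to the entries of $x_{i+1}$. Since $\Q$ is dense and has no endpoints, every
such extension can be realised without changing the values chosen earlier. So
the procedure has an accepting run exactly when (ii) holds.

A type of at most $3n$ values takes $O(n\log n)$ bits. Both $n$ and $\log m$
are polynomial in the size of $\D$, and $C_i$ can be evaluated in polynomial
time from the stored data. Savitch's theorem completes the proof.
\end{proof}

\subsection{Forward-Propagating Programs}\label{sec:forward}

This fragment needs no separate upper bound. The lower bound is known
\citep{integer,source}, and we include the standard simulation for
completeness.

\begin{theorem}\label{thm:complete}
Over $\Z$, the existence of a stable model is \PS-complete in data complexity.
This holds both in general and for forward-propagating programs with bounded
datasets.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:main}. For hardness, fix a deterministic
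linear-bounded machine whose acceptance problem is \PS-complete. Let $f$ be its
local rule, as in Section~\ref{sec:Q}, with halting configurations left
unchanged. The program has the rules
\[
\boxplus_{[1,1]}P_{f(a,b,c)}(y)\gets
\Diamond^-_{[0,\infty)}N(x,y,z)\wedge P_a(x)\wedge P_b(y)\wedge P_c(z)
\qquad (a,b,c\in\Gamma),
\]
and the rule $\bot\gets P_a(x)$ for each symbol $a$ carrying the accepting
state. For an initial configuration $a_0\dots a_n$, including its end markers,
the dataset asserts $P_{a_i}(i)$ and $N(\max\{i-1,0\},i,\min\{i+1,n\})$ at time
$0$ for each position $i$. The least interpretation that satisfies the dataset
and the displayed rules describes the $j$th configuration at time $j$. There is
no negation, so this is the only possible stable model, and it is one exactly
when the machine does not accept. The claim follows because \PS{} is closed
under complement.
\end{proof}

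\section{Related Work}

The closest work is that of \citet{source}, to whom the semantics,
Theorem~\ref{thm:Q}, the \EXPS{} bound, and the forward-propagating case of
Theorem~\ref{thm:complete} are due. Our proof of Theorem~\ref{thm:Q} keeps
their idea of guessing points in a unit interval and copying them forward. It
differs in guessing a whole infinite row at once, which removes the need to
grow a tape and move a head. Over the integers, \PS-completeness in data
complexity was known for positive and for stratified programs
\citep{integer,stratified}. To our knowledge, the \PS{} bound for arbitrary
programs is new. \citet{pollaci} gives a simpler account of the semantics
itself, based on approximation fixpoint theory.

Describing stable models by a well-founded order of justification is due to
\citet{fages}, and \citet{niemela} expresses such orders by numerical
constraints for finite programs. Lemma~\ref{lem:ranking} combines this idea
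with the one-step unfolding and eventuality conditions used for linear temporal
logic \citep{sistla}. Order constraints between consecutive tuples have been
studied in constraint temporal logic \citep{demri} and for register automata
over linear orders \citep{segoufin}. Loops that restore an order type without
lowering any value are familiar from that area, and Lemma~\ref{lem:loop} is a
version of this criterion. Its proof is short here because we may choose the
well-order, whereas those works fix a domain such as $\N$ in advance.

Derivations that move in both directions along an infinite structure also arise
in the bidirectional programs of \citet{eiter}, which are analysed with
automata. For temporal equilibrium logic, \citet{cabalar} obtain an \EXPS{}
upper bound by complementing automata, and \citet{bozzelli} show that it is
tight. That logic allows disjunctions and eventualities in rule heads, so its
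models need not arise from a single sequence of derivation stages.

\section{Conclusion and Future Work}

Certifying a stable model by its derivation stages gives one short proof of
both known upper bounds over the integers, and it shows that unrestricted
negation does not raise the data complexity of DatalogMTL on this timeline.
Since the conditions of a ranking are plain comparisons, a natural next step is
to search for the finite witnesses of Lemma~\ref{lem:loop} with a
difference-logic solver. It would also be interesting to know whether a similar
certificate yields decidable fragments over the rationals.

\end{document}
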